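\documentclass[11pt,twoside]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Conf}{\operatorname{Conf}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Img}{\operatorname{Im}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\OO}{\operatorname{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}

\newenvironment{pf}{\medskip\noindent{\bf Proof: }\ignorespaces}
  {\hfill$\diamondsuit$\par\medskip}

\begin{document}

\title[Limits of conformal immersions]
{Limits of pseudo-Riemannian conformal immersions as affine maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Frances's theorem describing the locally
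uniform limits of conformal immersions between pseudo-Riemannian manifolds.
A short interior estimate shows that every such limit is an affine map for a
suitable metric in the conformal class of the source. The theorem, together
with its geometric and dynamical complements, then follows from linear
algebra and parallel transport.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(M,g)$ and $(N,h)$ are smooth connected pseudo-Riemannian
manifolds of signature $(p,q)$, with $n=p+q\geq 3$. Changing the sign of both
metrics if necessary, we take $p\leq q$. We write $\Conf(M,N)$ for the set of
smooth maps $f:M\to N$ such that $f^*h$ lies in the conformal class $[g]$.
This set need not be closed in the space $\cC^0(M,N)$ of continuous maps, for
the topology of locally uniform convergence. The problem is to identify its
limit points, and to see what they say about $M$.

For Riemannian embeddings, the answer goes back to J.~Ferrand, who used
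quasiconformal analysis (see \cite{ferrand} and the account in
\cite[Section~1]{frances}). For immersions in any signature, it is due to
C.~Frances \cite{frances}. Our aim is a simpler proof of his main result,
Theorem~\ref{thm.limits} below. The method also gives the other three
theorems of \cite{frances}, and we state all four with their original
numbers. The first is a compactness criterion. We fix an auxiliary Riemannian
metric on $N$, with norm $\|\cdot\|$ and distance $d$.

\begin{theorem}[Frances]
\label{thm.normal}
Let $\mathcal F\subset\Conf(M,N)$ be equicontinuous at a point $x$, and
suppose that $E=\{f(x)\mid f\in\mathcal F\}$ has compact closure. Then $x$
has an open neighbourhood $U$ such that the maps $f_{|U}$, $f\in\mathcal F$,
form a relatively compact subset of $\cC^\infty(U,N)$.
\end{theorem}

Smooth convergence always means convergence of all derivatives on compact
sets. The {\it radical} of a submanifold $\Sigma$ at $x$ is
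$T_x\Sigma\cap(T_x\Sigma)^\perp$. One calls $\Sigma$ {\it degenerate} if the
radical is nonzero, and {\it totally isotropic} if it is the whole tangent
space. Frances's definition of a conformally totally geodesic submanifold is
recalled in Section~\ref{sec.geodesic}. Here is the main theorem.

\begin{theorem}[Frances]
\label{thm.limits}
Suppose that $f_k\in\Conf(M,N)$ converges to $f$ in $\cC^0(M,N)$. Then $f$ is
smooth, its rank $m$ is constant, and $f_k\to f$ smoothly. Exactly one of the
following holds.
\begin{enumerate}
\item $f\in\Conf(M,N)$.
\item $f$ is constant, and $[g]$ contains a Ricci-flat metric.
\item $0<m<n$, and:
\begin{enumerate}
\item every point has a neighbourhood that $f$ maps submersively onto a
smooth totally isotropic submanifold of $N$;
\item every fibre of $f$ is a degenerate, conformally totally geodesic
submanifold, with radical of dimension $m$.
\end{enumerate}
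\end{enumerate}
\end{theorem}

In case (3) we must have $m\leq p$. For $p\leq1$, degeneration imposes
further restrictions on the curvature.

\begin{theorem}[Frances]
\label{thm.flat}
Suppose that some map $f\notin\Conf(M,N)$ lies in the closure of
$\Conf(M,N)$.
\begin{enumerate}
\item If $M$ is Riemannian, $[g]$ contains a flat metric.
\item If $M$ is Lorentzian, it is locally conformally Ricci-flat. If moreover
$f$ is constant, $[g]$ contains a flat metric.
\end{enumerate}
\end{theorem}

These statements are slightly stronger than the original ones: in
\cite{frances}, the Ricci-flat metric of Theorem~\ref{thm.limits} and the
flat metrics of Theorem~\ref{thm.flat} are obtained only near each point.

The fourth theorem sorts vectors and points according to how fast they are
contracted. Let $(\phi_k)$ be a sequence of nonnegative functions on a
manifold, and $\mu=(\mu(k))$ a sequence of positive numbers. We say that a
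point $y$ {\it has rate $\mu$} if $\mu(k)=O(\phi_k(y_k))$ for every sequence
$y_k\to y$, and $\phi_k(y_k)=\Theta(\mu(k))$ for at least one such sequence.
The rate is {\it uniform} if the second relation holds for every $y_k\to y$.
As usual, $a_k=\Theta(b_k)$ means $a_k=O(b_k)$ and $b_k=O(a_k)$. We denote by
$\R^{p,q}$ the space $\R^n$ with the quadratic form
$$Q=2x_1x_n+\dots+2x_px_{q+1}+x_{p+1}^2+\dots+x_q^2 .$$

\begin{theorem}[Frances]
\label{thm.rates}
Suppose that $f_k\in\Conf(M,N)$ converges in $\cC^0(M,N)$. After passing to a
subsequence, one can find:
\begin{itemize}
\item smooth distributions
$0=\cD_0\subsetneq\cD_1\subsetneq\dots\subsetneq\cD_s=TM$ such that, for
$j<s$, $\cD_j$ is tangent to a foliation with conformally totally geodesic
leaves;
\item convergent sequences $\mu_1,\dots,\mu_s$ of positive numbers, with
$\mu_j=o(\mu_{j+1})$, such that
$\diag(\mu_1(k)I_{n_1},\dots,\mu_s(k)I_{n_s})$ is conformal for $Q$, where
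$n_j=\dim\cD_j-\dim\cD_{j-1}$,
\end{itemize}
with the following properties, for $x\in M$ and $1\leq j\leq s$.
\begin{enumerate}
\item For the functions $u\mapsto\|D_xf_k(u)\|$ on $T_xM$, the vectors of
rate $\mu_j$ are exactly those of $\cD_j(x)\setminus\cD_{j-1}(x)$.
\item For the functions $y\mapsto d(f_k(x),f_k(y))$ on a suitable
neighbourhood $U_x$ of $x$, the points of rate $\mu_j$ are exactly those of
$F_j(x)\setminus F_{j-1}(x)$. Here $F_j(x)$ is the leaf through $x$ of the
restriction of $\cD_j$ to $U_x$.
\end{enumerate}
In both statements the rate is uniform when $j=s$.
\end{theorem}

The proof of Theorem~\ref{thm.limits} in \cite{frances} takes place on the
Cartan bundle. It attaches to $(f_k)$ a holonomy sequence in a parabolic
subgroup of $\OO(p+1,q+1)$, and reduces that sequence to diagonal form by
studying its action on conformal geodesics. It then proves an integrability
theorem for the contracted distributions of the bundle, and a criterion for
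Ricci-flatness in terms of their leaves. Part 3(b) is deduced from
Theorem~\ref{thm.rates}. Holonomy sequences are also the basis of the later
work of Frances and Melnick \cite{fm}, who extend the smooth convergence to
parabolic geometries, and of Erickson \cite{erickson}, who treats limits that
are homeomorphisms for more general Cartan geometries.

We replace all of these steps by the following statement. In it, $S$ denotes
the Schouten tensor, and a map is {\it affine} if its differential is
parallel.

\begin{theorem}
\label{thm.affine}
Suppose that $f_k\in\Conf(M,N)$ converges to $f$ in $\cC^0(M,N)$. Fix
$x_0\in M$ and write $f_k^*h=c_kg_k$, where $c_k>0$ is a constant and $g_k=g$
at $x_0$. Then $f$ is smooth, $f_k\to f$ smoothly, and $c_k$ has a limit
$c\geq0$. A subsequence of $(g_k)$ converges smoothly to a metric
$g_\infty\in[g]$. The map $f:(M,g_\infty)\to(N,h)$ is affine, and
$$f^*h=c\,g_\infty,\qquad S_{g_\infty}=f^*S_h .$$
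\end{theorem}

The only estimate needed is Proposition~\ref{prop.estimate}, which uses the
first derivative test at a maximum and Taylor's formula. It is the same in
every signature. The Cartan connection appears only in
Section~\ref{sec.geodesic}, because the statement of 3(b) refers to it. The
proof of the main theorem is complete at the end of
Section~\ref{sec.limits}.

The closest precedent for this approach is Schoen's work \cite{schoen} in
Riemannian signature. He controls the conformal factor through the
transformation law of scalar curvature, and obtains flatness by rescaling
pulled-back metrics. His estimates are elliptic, and so do not apply to
indefinite metrics. We use instead the transformation law of the full Ricci
tensor, familiar from proofs of Liouville's theorem (see \cite{kr}).
Weighting by the distance to the boundary, and absorbing a quadratic gradient
term when the oscillation is small, are classical devices; see
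\cite[Chapter~6]{gt} and \cite{heinz}.

\section{Geometric prerequisites}

\subsection{The equations of a conformal immersion}

The Schouten tensor of $g$ is
$$S_g=\frac1{n-2}\Big(\Ric_g-\frac{\operatorname{scal}_g}{2(n-1)}\,g\Big).$$
Since $\Ric_g=(n-2)S_g+(\operatorname{tr}_gS_g)\,g$, it vanishes exactly when
$g$ is Ricci-flat. Let $\nabla$ be the Levi-Civita connection of $g$. For
$\tilde g=e^{2\sigma}g$ and $\alpha=d\sigma$, the standard formulas for a
conformal change \cite[Theorem~1.159]{besse} read
\begin{align}
\tilde\nabla_XY&=\nabla_XY+\alpha(X)Y+\alpha(Y)X-g(X,Y)\alpha^\sharp,
\label{eq.connection}\\
S_{\tilde g}&=S_g-\nabla\alpha+\alpha\otimes\alpha
-\tfrac12\,g^{-1}(\alpha,\alpha)\,g .\label{eq.schouten}
\end{align}
In particular, multiplying $g$ by a positive constant changes neither
$\nabla$ nor $S_g$.

Now let $f\in\Conf(M,N)$, with $f^*h=e^{2\sigma}g$, and put
$\alpha=\alpha_f=d\sigma$. As $f$ is a local isometry from $e^{2\sigma}g$ to
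$h$, these formulas become
\begin{align}
(\nabla Df)(X,Y)&=Df\big(\alpha(X)Y+\alpha(Y)X-g(X,Y)\alpha^\sharp\big),
\label{eq.f}\\
\nabla\alpha&=\alpha\otimes\alpha-\tfrac12\,g^{-1}(\alpha,\alpha)\,g
+S_g-f^*S_h .\label{eq.alpha}
\end{align}
In charts, with $\partial$ the coordinate derivative and $\Gamma_g,\Gamma_h$
the Christoffel symbols, the left-hand sides are
\begin{equation}
\label{eq.charts}
\nabla Df=\partial^2f-Df\circ\Gamma_g+\Gamma_h(f)(Df,Df),\qquad
\nabla\alpha=\partial\alpha-\alpha\circ\Gamma_g .
\end{equation}
Thus $w=(f,Df,\alpha)$ solves a system
\begin{equation}
\label{eq.system}
\partial w(y)=\Phi(y,w(y)),
\end{equation}
where $\Phi$ depends only on the metrics and the charts. It is polynomial in
$(Df,\alpha)$, with coefficients smooth in $(y,f(y))$. No inverse of $Df$
occurs, so the system remains regular when $Df$ degenerates.

\subsection{Affine maps}
\label{sec.affine}

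A smooth map $f:(M,g)\to(N,h)$ is affine when $\nabla Df=0$ (see
\cite{vilms}). This says that $Df$ sends parallel fields along any path
$\gamma$ to parallel fields along $f\circ\gamma$. Hence $f$ has constant
rank, and $\Ker Df$ is a {\it parallel} distribution, that is, one invariant
under parallel transport. Also, $f$ sends geodesics to geodesics, so that
\begin{equation}
\label{eq.exp}
f(\exp_xu)=\exp_{f(x)}(D_xf(u))
\end{equation}
whenever $\exp_xu$ is defined.

\subsection{Conformally totally geodesic submanifolds}
\label{sec.geodesic}

We use the usual grading
$$\mathfrak o(p+1,q+1)=\mathfrak n^-\oplus\big(\R\oplus\mathfrak o(p,q)\big)
\oplus\mathfrak n^+,$$
in which $\mathfrak n^-\simeq\R^{p,q}$ and $\mathfrak n^+\simeq(\R^{p,q})^*$
are abelian, and $\mathfrak o(p,q)$ acts on them in the standard way. Put
$\mathfrak p=\R\oplus\mathfrak o(p,q)\oplus\mathfrak n^+$. The class $[g]$
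determines a bundle $\hat M\to M$ and its normal Cartan connection $\omega$,
a $1$-form mapping each tangent space of $\hat M$ isomorphically onto
$\mathfrak o(p+1,q+1)$.

\begin{definition}[{\cite[Section~3.3]{frances}}]
A submanifold of $M$ is conformally totally geodesic if it is the projection
of an integral manifold of $\omega^{-1}(\mathfrak h)$, for some Lie
subalgebra $\mathfrak h=\mathfrak n_1\oplus\mathfrak p_1$ with
$\mathfrak n_1\subset\mathfrak n^-$ and $\mathfrak p_1\subset\mathfrak p$.
\end{definition}

We need only the textbook expression of $\omega$ in terms of a metric (see
\cite[Section~1.6]{cs} or \cite[Chapter~7]{sharpe}). Let $g'\in[g]$, and call
a linear isometry $e:\R^{p,q}\to(T_xM,g')$ a {\it $g'$-frame}. The bundle of
$g'$-frames embeds in $\hat M$ as a subbundle. If $\xi$ is tangent to it at
$e$ and projects to $v\in T_xM$, then the three graded components of
$\omega(\xi)$ are, up to a sign convention for the last one,
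\begin{equation}
\label{eq.cartan}
\omega(\xi)=\big(e^{-1}v,\ \omega^{LC}(\xi),\ S_{g'}(v,e\,\cdot\,)\big).
\end{equation}
Here $\omega^{LC}$ is the Levi-Civita connection form of $g'$, with values in
$\mathfrak o(p,q)$.

\begin{lemma}
\label{lem.geodesic}
Let $\cD$ be a distribution which is parallel for a metric $g'\in[g]$, and
such that $S_{g'}(v,\cdot)=0$ for all $v\in\cD$. Then $\cD$ is integrable,
and its integral manifolds are conformally totally geodesic.
\end{lemma}

\begin{pf}
The connection has no torsion, so $\cD$ is involutive. Fix a $g'$-frame $e_0$
and put $V=e_0^{-1}(\cD)\subset\mathfrak n^-$. Let $P_1$ be the stabilizer of
$V$ in $\OO(p,q)$, and $\mathfrak p_1$ its Lie algebra. Then
$\mathfrak h=V\oplus\mathfrak p_1$ is a subalgebra. The set of frames $e$
with $e(V)=\cD$ is invariant under parallel transport. It is therefore a
principal $P_1$-bundle, on which $\omega^{LC}$ takes values in
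$\mathfrak p_1$. Let $\hat\Sigma$ be its restriction to an integral manifold
$\Sigma$ of $\cD$. By \eqref{eq.cartan}, $\omega$ maps each tangent space of
$\hat\Sigma$ into $\mathfrak h$, and hence onto $\mathfrak h$, since
$\dim\hat\Sigma=\dim\mathfrak h$.
\end{pf}

\section{Compactness of equicontinuous families}

\subsection{An interior estimate}

Fix $x\in M$, and coordinates centred at $x$ in which $g_x$ is diagonal with
entries $\pm1$. We write $|\cdot|$ for Euclidean norms in coordinates and for
the associated operator norms, and $B_r$ for the open ball of radius $r$
about $x$. Choose $0<r_0\leq1$ so that $\overline B_{r_0}$ lies in the chart
and
\begin{equation}
\label{eq.pinch}
|g(v,v)\,g^{-1}(\beta,\beta)|\leq\tfrac32\,|v|^2|\beta|^2
\end{equation}
for all vectors $v$ and covectors $\beta$ at any point of
$\overline B_{r_0}$. This is possible because at $x$ the inequality holds
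with constant $1$. Fix also $z\in N$, and coordinates centred at $z$ whose
range contains the closed unit ball.

\begin{proposition}
\label{prop.estimate}
There are $\varepsilon\in(0,1)$ and $C>0$ with the following property. If
$0<r\leq r_0$ and $f\in\Conf(M,N)$ maps $\overline B_r$ into the open
coordinate ball $W_z$ of radius $\varepsilon$ about $z$, then
$$|D_yf|+|\alpha_f(y)|\leq\frac{C}{r-|y|}\qquad\text{for all }y\in B_r .$$
\end{proposition}

\begin{pf}
For the moment, assume only that $f$ maps $\overline B_r$ into the unit ball.
The constants $C_0,C_1,C_2\geq1$ below depend on the metrics and the charts,
but not on $f$ or $r$. Put $\alpha=\alpha_f$, $\delta(y)=r-|y|\leq 1$, and
$$a=\max_{\overline B_r}\,\delta\,|Df|,\qquad
b=\max_{\overline B_r}\,\delta\,|\alpha| .$$

{\it First step: $b\leq C_1(1+a)$.} We may assume $b>0$, so that $b$ is
attained at a point $y\in B_r$ where $\alpha\neq0$. Let $v$ be the Euclidean
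unit vector with $\alpha(v)=|\alpha|$ at $y$. For small $t\geq0$ we have
$(\delta(y)-t)\,|\alpha(y+tv)|\leq b$, with equality at $t=0$.
Differentiating at $t=0$, we find that at the point $y$,
$$\frac{|\alpha|}{\delta}\ \geq\ \partial_v|\alpha|\ =\ (\partial_v\alpha)(v)
\ \geq\ |\alpha|^2-\tfrac34|\alpha|^2-C_0\big(1+|\alpha|+|Df|^2\big).$$
The last inequality is equation \eqref{eq.alpha} evaluated on $(v,v)$,
combined with \eqref{eq.charts} and \eqref{eq.pinch}. Multiplying by
$\delta^2$ gives
$$\tfrac14b^2\leq b+C_0(1+b+a^2),$$
and the claim follows.

{\it Second step: $a\leq1$ if the image is small.} By \eqref{eq.f} and
\eqref{eq.charts}, $|\partial^2f|$ is at most a constant times
$|Df|(1+|Df|+|\alpha|)$. The first step therefore yields
$$\delta^2|\partial^2f|\leq C_2\,a(1+a)\qquad\text{on }B_r .$$
We may assume $a>0$. Choose $y\in B_r$ and a unit vector $v$ with
$\delta(y)|D_yf(v)|=a$, and consider the curve
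$$\gamma(t)=f\big(y+t\,\delta(y)v\big),\qquad 0\leq t\leq\tfrac12 .$$
Along this segment $\delta\geq\delta(y)/2$, so $|\gamma''|\leq4C_2\,a(1+a)$.
Also $|\gamma'(0)|=a$. At $t=1/(4C_2(1+a))$, Taylor's formula gives
$$|\gamma(t)-\gamma(0)|\ \geq\ at-2C_2\,a(1+a)t^2\ =\
\frac1{8C_2}\cdot\frac a{1+a}.$$
Set $\varepsilon=1/(32C_2)$. If $f(\overline B_r)\subset W_z$, the left-hand
side is at most $1/(16C_2)$. Hence $a\leq1$, and then $b\leq2C_1$.
\end{pf}

\subsection{Higher derivatives: proof of Theorem \ref{thm.normal}}
\label{sec.higher}

Cover $\overline E$ by finitely many of the balls $W_z$. There is $\eta>0$
such that every $d$-ball of radius $\eta$ centred in $\overline E$ lies in
one of them. By equicontinuity at $x$, there is then $r\leq r_0$ such that
every $f\in\mathcal F$ maps $\overline B_r$ into one of these finitely many
balls. Put $U=B_r$.

On each compact subset of $U$, Proposition~\ref{prop.estimate} confines
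$(y,w(y))$, where $w=(f,Df,\alpha_f)$, to a fixed compact subset of the
domain of $\Phi$. Differentiating \eqref{eq.system} repeatedly, we conclude
that {\it the maps $f\in\mathcal F$ and the forms $\alpha_f$ are uniformly
bounded, with each of their derivatives, on compact subsets of $U$}.
Theorem~\ref{thm.normal} follows from Ascoli's theorem.

\section{The limit maps: proof of Theorems \ref{thm.affine} and
\ref{thm.limits}}
\label{sec.limits}

\subsection{The limit metric}

Let $f_k\to f$ in $\cC^0(M,N)$, and write $f_k^*h=e^{2\sigma_k}g$. The family
$\{f_k\}$ satisfies the hypotheses of Theorem~\ref{thm.normal} at every
point, and $f$ is the only possible limit of a subsequence. So $f$ is smooth
and $f_k\to f$ smoothly. In particular $f_k^*h$ converges at $x_0$, so
$c_k=e^{2\sigma_k(x_0)}$ has a limit $c\geq0$.

By Section~\ref{sec.higher}, the forms $d\sigma_k$ are locally uniformly
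bounded, with each of their derivatives. Since $M$ is connected, so are the
functions $\sigma_k-\sigma_k(x_0)$. We pass to a subsequence along which
these functions converge smoothly to some $\sigma_\infty$. Then
$$g_k=e^{2(\sigma_k-\sigma_k(x_0))}g\ \longrightarrow\
g_\infty=e^{2\sigma_\infty}g .$$
The metrics $g_k$ and $f_k^*h$ differ by a constant factor. Hence
$f_k:(M,g_k)\to(N,h)$ is affine, and $S_{g_k}=f_k^*S_h$. These two equations
and the equation $f_k^*h=c_kg_k$ pass to the smooth limit. This proves
Theorem~\ref{thm.affine}.

We turn to Theorem~\ref{thm.limits}. Being affine, $f$ has constant rank $m$,
and $\Ker Df$ is parallel for $g_\infty$. There are three cases, which the
rank distinguishes.

\subsection{First case: $c>0$}

Then $f^*h=c\,g_\infty\in[g]$, so $f\in\Conf(M,N)$.

\subsection{Second case: $c=0$ and $m=0$}

Then $f$ is constant, and $S_{g_\infty}=f^*S_h=0$. The metric $g_\infty$ is
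Ricci-flat.

\subsection{Third case: $c=0$ and $m>0$}

By the constant rank theorem, the fibres of $f$ are submanifolds tangent to
$\Ker Df$, and $f$ is locally a submersion onto a submanifold of $N$. That
submanifold is totally isotropic because $f^*h=0$. In particular $m<n$.

Fix $x\in M$. Let $A_k=D_xf_k$, and let $A_k^*$ be its adjoint for $g_k$ and
$h$. We have $A_k^*A_k=c_k\Id$. Since $A_k$ is invertible, we also have
$A_kA_k^*=c_k\Id$. In the limit, $A=D_xf$ satisfies $AA^*=0$, whence
$$(\Ker A)^\perp=\Img A^*\subset\Ker A .$$
The radical of the fibre at $x$ is therefore $(\Ker A)^\perp$, which has
dimension $m$.

Finally, $S_{g_\infty}(v,\cdot)=S_h(Df(v),Df\,\cdot\,)=0$ for $v\in\Ker Df$.
By Lemma~\ref{lem.geodesic}, the fibres are conformally totally geodesic.
This completes the proof of Theorem~\ref{thm.limits}.

\section{Riemannian and Lorentzian signatures: proof of Theorem
\ref{thm.flat}}

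The space $\cC^0(M,N)$ is metrizable, so every map $f$ in the closure of
$\Conf(M,N)$ is the limit of a sequence $(f_k)$. For the rest of the paper we
keep the notation of Section~\ref{sec.limits}, with $g_k\to g_\infty$. The
use of the Cartan decomposition to estimate curvature and to define rates
follows \cite{frances}; for isometries, see Zeghib \cite{zeghib}. Here it is
enough to apply it to the differential at one point.

\subsection{One diagonal form for all points}

The following lemma holds in every signature.

\begin{lemma}
\label{lem.diagonal}
After passing to a subsequence, there are matrices
$\Delta_k=\diag(\lambda_1(k),\dots,\lambda_n(k))$, with
$0<\lambda_1\leq\dots\leq\lambda_n$ and
\begin{equation}
\label{eq.lambda}
\lambda_i\lambda_{n+1-i}=c_k\ \text{ for all }i,\qquad
\lambda_i^2=c_k\ \text{ for }p<i\leq q,
\end{equation}
which have the following property. For every $x\in M$, there are $g_k$-frames
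$e_k$ at $x$ and $h$-frames $e_k'$ at $f_k(x)$, converging to frames $e$ and
$e'$, such that
\begin{equation}
\label{eq.diagonal}
D_xf_k\circ e_k=e_k'\circ\Delta_k .
\end{equation}
In particular, $\Delta_k$ converges to $(e')^{-1}\circ D_xf\circ e$.
\end{lemma}

\begin{pf}
In any frames, the matrix of $c_k^{-1/2}D_{x_0}f_k$ belongs to $\OO(p,q)$. By
the Cartan decomposition, it is a product $LDL'$, where $L,L'$ lie in the
compact group $\OO(p,q)\cap\OO(n)$ and $D\in\OO(p,q)$ is diagonal with
positive nondecreasing entries. Start from convergent sequences of frames,
absorb $L$ and $L'$ into them, and extract. This gives \eqref{eq.lambda}, and
\eqref{eq.diagonal} at $x_0$.

For any other $x$, choose a path $\gamma$ from $x_0$ to $x$. Transport $e_k$
along $\gamma$ by the connection of $g_k$, and $e_k'$ along $f_k\circ\gamma$
by that of $h$. Relation \eqref{eq.diagonal} is preserved, because $f_k$ is
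affine. The transported frames converge, because $g_k$ and $f_k$ converge
smoothly.
\end{pf}

\subsection{If $p\leq1$ and $f$ is constant, $g_\infty$ is flat}

The curvature tensors of type $(0,4)$ satisfy $R_{g_k}=c_k^{-1}f_k^*R_h$. In
the frames of Lemma~\ref{lem.diagonal}, this reads
$$(R_{g_k})_{abij}=c_k^{-1}\lambda_a\lambda_b\lambda_i\lambda_j\,
(R_h)_{abij}.$$
The components of $R_h$ are bounded in $k$, and vanish unless $a\neq b$ and
$i\neq j$. Those of $R_{g_k}$ are therefore
$O(c_k^{-1}\lambda_{n-1}^2\lambda_n^2)$. Since $p\leq1$ and $n\geq3$, we have
$p<n-1\leq q$, so $\lambda_{n-1}^2=c_k$. Since $f$ is constant,
$\lambda_n\to0$. Hence $R_{g_\infty}=0$.

By Theorem~\ref{thm.limits}, the only case of Theorem~\ref{thm.flat} that
remains is $p=m=1$.

\subsection{If $p=m=1$, then $M$ is locally conformally Ricci-flat}

Fix $x\in M$ and write $D_xf(u)=\ell(u)\,v$, with $\ell$ a nonzero linear
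form and $v\neq0$. By \eqref{eq.exp}, near $x$ we have $f=\gamma\circ t$,
where $\gamma$ is the geodesic with initial velocity $v$ and
$t=\ell\circ(\exp_x^{g_\infty})^{-1}$. For the connection of $g_\infty$, the
equation $\nabla Df=0$ becomes $\nabla dt=0$. The hyperplanes $\Ker dt$ are
degenerate, so $g_\infty^{-1}(dt,dt)=0$. Moreover
$S_{g_\infty}=f^*S_h=\rho(t)\,dt^2$, with $\rho=S_h(\gamma',\gamma')$. By
\eqref{eq.schouten}, the metric $e^{2\varphi(t)}g_\infty$ has Schouten tensor
$$\big(\rho-\varphi''+(\varphi')^2\big)\,dt^2 .$$
A local solution of $\varphi''=(\varphi')^2+\rho$ makes this metric
Ricci-flat near $x$.

\section{The stratification by rates: proof of Theorem \ref{thm.rates}}

\subsection{The sequences $\mu_j$}

Extract again, so that each ratio $\lambda_i/\lambda_{i+1}$ converges in
$[0,1]$. Cut $\{1,\dots,n\}$ between $i$ and $i+1$ whenever the limit is $0$.
This produces consecutive blocks $J_1,\dots,J_s$, of sizes $n_1,\dots,n_s$.
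Let $\mu_j$ be the geometric mean of the $\lambda_i$, $i\in J_j$. The
sequences $\mu_j$ converge, $\mu_j=o(\mu_{j+1})$, and
$\lambda_i=\Theta(\mu_j)$ for $i\in J_j$.

By \eqref{eq.lambda}, the involution $i\mapsto n+1-i$ exchanges $J_j$ and
$J_{s+1-j}$, and $\mu_j\mu_{s+1-j}=c_k$. The indices $p<i\leq q$, if there
are any, lie in a single block. That block is invariant under the involution,
so it has $\mu_j^2=c_k$. Thus $\diag(\mu_1I_{n_1},\dots,\mu_sI_{n_s})$
multiplies $Q$ by $c_k$.

\subsection{The distributions $\cD_j$ and the rates of vectors}

Let $V_j\subset\R^n$ be spanned by the first $n_1+\dots+n_j$ basis vectors.
Given $x$ and a path from $x_0$ to $x$, take the frames $e_k\to e$
constructed in Lemma~\ref{lem.diagonal}, and put $\cD_j(x)=e(V_j)$. For any
sequence $(u_k)$ in $T_xM$, relation \eqref{eq.diagonal} gives
$$\|D_xf_k(u_k)\|=\Theta\big(|\Delta_k\,e_k^{-1}u_k|\big).$$
Suppose $u_k\to u\in\cD_j(x)\setminus\cD_{j-1}(x)$. The component of
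$e_k^{-1}u_k$ in the block $J_j$ has a nonzero limit. So for large $k$,
$|\Delta_k\,e_k^{-1}u_k|$ lies between a positive multiple of $\mu_j(k)$ and
a multiple of $\mu_s(k)$. For the sequence $u_k=e_ke^{-1}u$, it is
$\Theta(\mu_j(k))$. Hence $u$ has rate $\mu_j$, and the rate is uniform if
$j=s$.

By definition, two rates $\mu,\mu'$ of the same vector satisfy
$\mu=\Theta(\mu')$, and the zero vector has no rate. This gives the converse,
and proves (1).

It also shows that $\cD_j(x)$ does not depend on the chosen path. As $e$ is
the $g_\infty$-parallel transport along that path of a fixed frame at $x_0$,
the distribution $\cD_j$ is parallel for $g_\infty$, and in particular
smooth. For $j<s$ we have $\mu_j\to0$, so $\cD_j\subset\Ker Df$. Since
$S_{g_\infty}=f^*S_h$, Lemma~\ref{lem.geodesic} shows that $\cD_j$ is tangent
to a foliation with conformally totally geodesic leaves.

\subsection{The rates of points}

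Choose an open neighbourhood $\mathcal V$ of $0_{f(x)}$ in $TN$, and $C>0$,
such that
$$C^{-1}\|v\|\leq d(z,\exp^h_zv)\leq C\|v\|\qquad
\text{for all }z\in N,\ v\in\mathcal V\cap T_zN .$$
Let $B\subset T_xM$ be an open ball about $0$, so small that
$D_xf(\overline B)\subset\mathcal V$ and that $\exp_x^{g_\infty}$ is a
diffeomorphism on a neighbourhood of $\overline B$. Put
$U_x=\exp_x^{g_\infty}(B)$.

A geodesic initially tangent to a parallel distribution remains tangent to
it. So $\exp_x^{g_\infty}(B\cap\cD_j(x))$ lies in $F_j(x)$. It is a
submanifold of the same dimension and is closed in $U_x$, hence it equals
$F_j(x)$.

Let $u\in B$ and $y=\exp_x^{g_\infty}u$. The maps $\exp_x^{g_k}$ converge
smoothly to $\exp_x^{g_\infty}$ near $\overline B$. By the inverse function
theorem, the sequences $y_k\to y$ are therefore, apart from finitely many
terms, exactly the sequences $y_k=\exp_x^{g_k}u_k$ with $u_k\to u$. Applying
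\eqref{eq.exp} to the affine maps $f_k$, we get
$$d(f_k(x),f_k(y_k))=d\big(f_k(x),\exp^h_{f_k(x)}D_xf_k(u_k)\big)
=\Theta\big(\|D_xf_k(u_k)\|\big).$$
Thus $y$ and $u$ have the same rates and the same uniform rates, and (2)
follows from (1).

\end{document}
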